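\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ps}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{frontmatter}

\title{Nonlinear Landau Damping and the Time-dependent Ginzburg-Landau Limit of the Nambu--Jona-Lasinio Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonlinear equation obeyed by the sigma and pion fields near the second-order chiral transition of the two-flavor Nambu--Jona-Lasinio model. We prove that the real-time mean-field dynamics, with a smooth momentum cutoff, converges to an $O(4)$ cubic wave equation coupled to two transport equations. Convergence holds on every finite interval of the slow time, with no smallness condition on the rescaled field. The limit equation has a unique global solution, and its coefficients are explicit. The transport equations produce a linear and a cubic memory term. Both are of the same order as the terms of the local time-dependent Ginzburg-Landau equation, which therefore fails at leading order.
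\end{abstract}

\end{frontmatter}

\section{Introduction}

The motion of the chiral condensate near its phase transition governs the growth of domains and pion fields in cooling quark matter~\cite{RW}. It is usually described by a time-dependent Ginzburg-Landau (TDGL) equation. In most nonlinear studies the static part of this equation is computed in the Nambu--Jona-Lasinio (NJL) model~\cite{NJL,Klevansky}, while the time dependence is postulated~\cite{Singh,Carlomagno}.

Fu, Huang and Wang~\cite{Fu} obtained the time dependence from the model itself, using closed time-path Green functions~\cite{Chou} in the mean-field approximation. They dropped the pions, expanded the quark loop separately in frequency and in momentum, and found a local wave equation. The loop is, however, not analytic at the origin. Boyanovsky, de Vega and Wang~\cite{BVW} had shown at quadratic order in the action that Landau damping obstructs a derivative expansion. Linearized soft-mode dynamics in this model is also studied in Refs.~\cite{Fujii,Koide} and, recently, by Kitazawa and Kunihiro~\cite{KK}. Nonlinear memory terms are known for weakly coupled elementary scalars~\cite{GM}. The closest result to ours is that of Hirvonen~\cite{Hirvonen}, who couples such a scalar to a linearized collisionless Boltzmann equation. One of our two transport equations has the same form as his.

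These treatments rest on linearization or on power counting, and they do not show that the resulting equation approximates the quark dynamics. A condensate that gives the quarks a mass $M$ evolves on the time scale $1/M$, over which the mass term is not a small perturbation. Moreover, quarks with momenta of order $M$ are outside the range of kinetic theory. Such issues can matter. In BCS theory the static Ginzburg-Landau (GL) functional has been derived rigorously~\cite{FHSS}, yet the conventional TDGL equation is incompatible with the mean-field dynamics~\cite{FHSchS}.

Here we derive the complete leading-order TDGL equation of the mean-field NJL model, including the pions, a small current mass and a chemical potential. We prove that the exact mean-field solutions converge to its solution. The equation is Eq.~(\ref{TDGL}) together with Eq.~(\ref{yz}), and the precise statement is Theorem~\ref{thm}. To our knowledge, neither this nonlinear system nor a convergence theorem of this kind has been obtained for the chiral transition before. The use of relative entropy to control the distance from equilibrium follows Refs.~\cite{FHSS,FHSchS,LS}, and the uniqueness proof adapts an idea of Yudovich~\cite{Yudovich}.

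Section~\ref{Sec2} recalls the mean-field formalism. In Sec.~\ref{Sec3} we obtain in turn the gap equation, the GL equation and the TDGL equation, and compare the last with earlier results. Section~\ref{Sec4} summarizes the result and its limitations.

\section{Brief Review of the Mean-field Formalism}
\label{Sec2}

\subsection{Equal-time Green function}

We regularize the model with an instantaneous form factor~\cite{Schmidt},
\begin{equation}
\mathcal L=\bar\psi i\gamma^\mu\partial_\mu\psi-m_0\bar\psi_f\psi_f
+G\big[(\bar\psi_f\psi_f)^2+(\bar\psi_f i\gamma_5\vec\tau\psi_f)^2\big],
\end{equation}
where $\psi_f=f(-i\nabla)\psi$. The function $0\le f\le1$ is smooth and radial, equals one for $|p|\le\Lambda_0$, and vanishes for $|p|\ge\Lambda$. This regulator preserves the chiral symmetry of the interaction and the Hamiltonian structure.

Let $\alpha_j=\gamma^0\gamma^j$, $\Gamma_0=\gamma^0$, and $\Gamma_a=i\gamma^0\gamma_5\tau_a$ for $a=1,2,3$. These seven Hermitian $8\times8$ matrices anticommute and square to one. Hence a product of between one and six distinct ones is traceless. The matrix $\gamma_5$ commutes with the $\alpha_j$ and anticommutes with the $\Gamma_a$.

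Let $\ep$ be a small parameter. We write the physical time and position as $t/\ep$ and $x/\ep$, with $x$ in a periodic box $\mathbb T$ of arbitrary fixed side $L$. The quark momentum is then $p=-i\ep\nabla$. The constituent mass and the three pseudoscalar mean fields form the vector $\ep\phi(t,x)\in\mathbb R^4$. The current mass is scaled as $(m_0,0,0,0)=\ep^3m$ with $m$ fixed. We put
\begin{equation}
h=\alpha\cdot p,\qquad \Phi=\phi\cdot\Gamma,\qquad V_\eta=f(p)\,\eta(x)\cdot\Gamma\,f(p).
\end{equation}

In the mean-field (Hartree) approximation, the closed time-path equations close on the equal-time function $\varrho(x,x')=\langle\psi^\dagger(x')\psi(x)\rangle$. As an operator it satisfies $0\le\varrho\le1$ and
\begin{gather}
i\ep\,\partial_t\varrho=[H,\varrho],\qquad H=h+\ep V_\phi,\label{vN}\\
\frac1{2G}\int(\ep\phi-\ep^3m)\cdot\eta+\Tr(V_\eta\varrho)=0\quad\text{for all }\eta.\label{sc}
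\end{gather}
Here $\Tr$ is $N_c\ep^3$ times the operator trace, and $\tr$ will denote the $8\times8$ trace. We write $\int$ for $\int_{\mathbb T}d^3x$, $\int_p$ for $\int d^3p/(2\pi)^3$, and $\|A\|^2=\Tr A^\dagger A$. The symbol $H^s$ with a Sobolev norm refers to the usual Sobolev space on $\mathbb T$, and $C$ denotes constants independent of $\ep$.

Modes with $|p|>\Lambda$ decouple, and we leave them in the Fermi distribution $n(h)$, where $n(E)=1/(e^{(E-\mu)/T}+1)$. The remaining modes obey a finite system of ordinary differential equations. It preserves the spectrum of $\varrho$, so it has a unique global solution. By Eq.~(\ref{sc}), the Fourier series $\phi=\sum_k\phi_ke^{ik\cdot x}$ contains only $|k|\le2\Lambda/\ep$.

\subsection{Free energy}

The deviation from instantaneous equilibrium is $\delta=\varrho-n(H)$. With traces taken over $|p|\le\Lambda$, the static free energy and the relative entropy are
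\begin{align}
F[\phi]&=\frac1{4G}\int|\ep\phi-\ep^3m|^2
-T\,\Tr\big[\ln(1+e^{-(H-\mu)/T})-\ln(1+e^{-(h-\mu)/T})\big],\nonumber\\
S&=\Tr\big[\varrho(\ln\varrho-\ln n(H))+(1-\varrho)(\ln(1-\varrho)-\ln(1-n(H)))\big].
\end{align}
Up to a constant, $F+TS$ equals
\[
\Tr[(H-\mu)\varrho]+T\,\Tr[\varrho\ln\varrho+(1-\varrho)\ln(1-\varrho)]+\frac1{4G}\int|\ep\phi-\ep^3m|^2 .
\]
The terms in its time derivative that contain $\partial_t\varrho$ vanish by Eq.~(\ref{vN}). Those that contain $\partial_t\phi$ cancel by Eq.~(\ref{sc}). Thus
\begin{equation}
F+TS=\text{const},\qquad S\ge2\|\delta\|^2 .\label{cons}
\end{equation}
The inequality is Pinsker's inequality for numbers in $[0,1]$, summed over pairs of eigenvectors of $\varrho$ and $n(H)$ with the squared overlaps as weights. In the same way, $S\le\|H-H'\|^2/(8T^2)$ if $\varrho=n(H')$.

\subsection{Wigner functions}

Wigner functions are a standard tool in the NJL model~\cite{Florkowski}. We need a version adapted to the box. For an operator $A$ and $k\in(2\pi/L)\mathbb Z^3$, let
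\begin{equation}
A_k(p)=\langle p_+|A|p_-\rangle,\qquad p_\pm=p\pm\ep k/2 .
\end{equation}
This matrix is defined on a cubic lattice of spacing $2\pi\ep/L$. We extend it to be constant on the cell centered at each lattice point, and set $W[A]=\sum_ke^{ik\cdot x}A_k(p)$. Then
\begin{equation}
\Tr(AA')=\ps{W[A]W[A']},\qquad \ps{X}\equiv N_c\int\!\!\int_p\tr X .
\end{equation}
In particular, $\|A\|$ is a fixed multiple of the norm of $W[A]$ in $L^2(\mathbb T\times\mathbb R^3)$.

For $B=e^{ik\cdot x}c(p)$, let $\Op B$ be the operator whose only nonzero matrix elements are $\langle p_+|\Op B|p_-\rangle=c(p)$. Since $h$ is linear in $p$, we have exactly
\begin{equation}
[\Op B,h]=\Op\Big([B,h]+\frac{i\ep}2\{\alpha_j,\partial_jB\}\Big),\label{weyl}
\end{equation}
where $\partial_j=\partial/\partial x_j$.

\section{Application near the Chiral Phase Transition}
\label{Sec3}

\subsection{Gap equation and GL equation}

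Split the Fermi function into even and odd parts, $n(E)=g(E^2)-E\,u(E^2)$. Both $g$ and $u$ are analytic near $[0,\infty)$, and
\begin{equation}
u(E^2)=\frac{n(-E)-n(E)}{2E}=T\sum_{\nu\in\mathbb Z}\frac1{\omega_\nu^2+E^2}>0,\label{u}
\end{equation}
with $\omega_\nu=(2\nu+1)\pi T-i\mu$. Unless another argument is shown, $g$, $u$ and their derivatives $g'$, $u'$ are evaluated at $p^2$.

For a constant field, $(h+\ep f^2\Phi)^2=E^2$ with $E^2=p^2+\ep^2f^4|\phi|^2$. Therefore
\begin{equation}
n(h+\ep f^2\Phi)=g(E^2)-(h+\ep f^2\Phi)\,u(E^2).\label{const}
\end{equation}
In infinite volume Eq.~(\ref{sc}) then gives the familiar gap equation
\begin{equation}
\frac{M-m_0}{2G}=8N_cM\int_pf^4\,u(p^2+f^4M^2).
\end{equation}
In the chiral limit the critical line is $1/(2G)=\chi_0\equiv8N_c\int_pf^4u$. We fix $T>0$, $\mu$ and a real number $r$, and approach this line according to
\begin{equation}
\frac1{2G}=\chi_0+r\ep^2 .\label{scale}
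\end{equation}
All estimates below are locally uniform in $T$ and $\mu$. One may therefore equally well fix $G$ and take $T-T_c$ proportional to $\ep^2$.

Now let $\phi$ be any real field with $|k|\le2\Lambda/\ep$ and $\|\phi\|_{H^1}\le R$. In this subsection the error terms may depend on $R$. The function $\phi^\sharp=\sum_k|\phi_k|e^{ik\cdot x}$ has the same $H^1$ norm as $\phi$. The Sobolev and Cauchy-Schwarz inequalities give
\begin{equation}
\|\phi^\sharp\|_{L^6}\le CR,\qquad \ep\|\phi^\sharp\|_{L^\infty}\le CR\,\ep^{1/2}.\label{sharp}
\end{equation}
On the interacting modes we expand
\begin{equation}
n(H)-n(h)=\sum_{l\ge1}\ep^ln_l,\qquad
n_l=\oint\frac{d\zeta}{2\pi i}\,\frac{n(\zeta)}{\zeta-h}\Big(V_\phi\frac1{\zeta-h}\Big)^l .
\end{equation}
The contour is the rectangle with corners $\pm(\Lambda+T)\pm i\pi T/2$. On it, the resolvents multiplied by $f$ are smooth functions of momentum with bounded derivatives. Hence $|(n_l)_k(p)|$ is at most $C^l$ times the $k$th Fourier coefficient of $(\phi^\sharp)^l$, and it vanishes at lattice points with $|p|>\Lambda$. By Eq.~(\ref{sharp}) and H\"older's inequality, the series converges for small $\ep$, and
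\begin{equation}
\sum_{l\ge3}\ep^l\|n_l\|\le C\ep^3,\qquad
\sum_{l\ge4}\ep^l|\Tr(V_\eta n_l)|\le C\ep^4\|\eta\|_{H^1}.\label{tails}
\end{equation}

To find $n_1$, write $n(H)=g(H^2)-\frac12\{H,u(H^2)\}$ and note that $\{h,V_\phi\}_k=f_+f_-\,\alpha\cdot q\,\Phi_k$. Here $q=\ep k$, and the subscripts $\pm$ mean evaluation at $p_\pm$. First-order perturbation theory gives
\begin{equation}
(n_1)_k=f_+f_-\Big[g_{+-}\,\alpha\cdot q-\frac{u_++u_-}2
-\frac{u_{+-}}2\big(h_+\,\alpha\cdot q-\alpha\cdot q\,h_-\big)\Big]\Phi_k,\label{n1}
\end{equation}
where $u_{+-}=(u_+-u_-)/(p_+^2-p_-^2)$, and $g_{+-}$ is defined likewise.

In $(n_2)_k(p)$ we replace all momenta by $p$. For fixed $k$ the error is at most $C\ep\sum_{k'}(|k|+|k'|)|\phi_{k-k'}||\phi_{k'}|=O(\ep)$. What remains is the $k$th Fourier coefficient of the second-order term of Eq.~(\ref{const}). Thus, for each fixed $k$ and at the lattice points,
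\begin{equation}
(n(H)-n(h))_k=\ep(N_1)_k+\ep^2(N_2)_k+O(\ep^3),\label{symb}
\end{equation}
with the error measured in $L^2(d^3p)$. On the right the subscript denotes a Fourier coefficient in $x$, and
\begin{equation}
N_1=-uf^2\Phi,\qquad N_2=g'U-\tfrac12u'\{h,U\},\qquad U=f^4|\phi|^2-if^2\alpha\cdot\nabla\Phi .\label{N12}
\end{equation}

We next compute $\Tr(V_\eta n(H))$. Terms of even order vanish by conjugation with $\gamma_5$. By Poisson summation, the momentum sums in the first- and third-order terms equal the corresponding integrals up to any power of $\ep$. Equation~(\ref{n1}) then gives the first-order term $-\ep\int\eta\cdot\chi(-i\ep\nabla)\phi$, where
\begin{equation}
\chi(q)=4N_c\int_pf_+^2f_-^2\,(u_++u_-+q^2u_{+-})=\chi_0-Z_sq^2+O(q^4).\label{chi}
\end{equation}
In $\Tr(V_\eta n_3)$ we again set all momenta equal and use Eq.~(\ref{const}). The error is at most $C\ep\|\eta^\sharp\|_{L^6}\|\phi^\sharp\|_{L^6}^2\|\nabla\phi\|_{L^2}$, and the main term is $\lambda\int|\phi|^2\phi\cdot\eta$. The two coefficients are
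\begin{equation}
Z_s=-4N_c\int_p\Big(f^4u'+\frac13uf^2\nabla_p^2f^2\Big),\qquad
\lambda=-8N_c\int_pf^8u' .\label{static}
\end{equation}
With $K_\ep=\ep^{-2}[\chi_0-\chi(-i\ep\nabla)]$, we have shown that
\begin{multline}
\ep^{-3}\Big[\frac1{2G}\int(\ep\phi-\ep^3m)\cdot\eta+\Tr(V_\eta n(H))\Big]\\
=\int\eta\cdot\big(K_\ep\phi+r\phi+\lambda|\phi|^2\phi-\chi_0m\big)+O(\ep)\|\eta\|_{H^1}.\label{GLweak}
\end{multline}
In equilibrium the left side vanishes. On each Fourier mode $K_\ep\to-Z_s\nabla^2$, so the limit is the GL equation
\begin{equation}
-Z_s\nabla^2\phi+r\phi+\lambda|\phi|^2\phi=\chi_0m .
\end{equation}
The left side of Eq.~(\ref{GLweak}) is the derivative of $\ep^{-4}F$ in the direction $\eta$. Integrating it along the segment from $0$ to $\phi$ gives
\begin{equation}
\ep^{-4}F[\phi]=\int\Big(\frac12\phi\cdot K_\ep\phi+\frac r2|\phi|^2+\frac\lambda4|\phi|^4-\chi_0m\cdot\phi\Big)+O(\ep).\label{FGL}
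\end{equation}

From now on we assume that, for some $c>0$,
\begin{equation}
\lambda>0,\qquad \chi_0-\chi(q)\ge cq^2\quad\text{for }|q|\le2\Lambda .\label{stab}
\end{equation}
If $\lambda<0$, a first-order transition preempts the critical line. If $\chi(q)>\chi_0$, an inhomogeneous instability does. On the second-order line, Eq.~(\ref{stab}) therefore excludes only borderline points, such as the tricritical point.

At $\mu=0$, Eq.~(\ref{stab}) holds for every $f$ and $T$. Indeed, $\omega_\nu$ is then real, so $u'<0$ and $\lambda>0$. Inserting Eq.~(\ref{u}) into Eq.~(\ref{chi}) gives
\begin{equation}
\chi_0-\chi(q)=4N_cT\sum_\nu\int_p|Y_\nu(p+q)-Y_\nu(p)|^2,\qquad
Y_\nu=\frac{f^2\,(\omega_\nu,p)}{\omega_\nu^2+p^2}\in\mathbb R^4 .
\end{equation}
Each $Y_\nu$ is smooth, compactly supported and nonzero. Each integral is therefore positive for $q\ne0$, and its ratio to $q^2$ has a positive limit as $q\to0$. Since $\lambda$ and $[\chi_0-\chi(q)]/q^2$ are continuous in all variables, Eq.~(\ref{stab}) also holds on an open interval of $\mu$ around zero.

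\subsection{Bounds for all times}

We now write $\phi_\ep$ for the field in the solution of Eqs.~(\ref{vN}) and (\ref{sc}), and set $w_\ep=\ep^{-2}W[\delta]$. We allow any initial states with
\begin{equation}
\|\phi_\ep(0)\|_{H^1}\le C_0,\qquad S(0)\le C_0\ep^4 .\label{init}
\end{equation}
By Eq.~(\ref{FGL}), their free energy is of the same order as the condensation energy.

An example is the local equilibrium state $\varrho(0)=n(h+\ep V_\varphi)$, where $\varphi$ is any real trigonometric polynomial. To see this, apply Eq.~(\ref{GLweak}) to the field $\varphi$ with $\eta=\phi_\ep(0)-\varphi$, and subtract Eq.~(\ref{sc}). Since $\|\eta\|_{H^1}\le C\ep^{-1}\|\eta\|_{L^2}$, we obtain $\|\eta\|_{L^2}\le C\ep^2$. Hence $\phi_\ep(0)\to\varphi$ in $H^1$. Also $\|V_\eta\|\le C\|\eta\|_{L^2}$, so $S(0)=O(\ep^6)$ and $w_\ep(0)\to0$.

As long as $\|\phi_\ep(t)\|_{H^1}\le R$, Eqs.~(\ref{cons}), (\ref{FGL}), (\ref{stab}) and (\ref{init}) imply
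\[
c_1\|\phi_\ep(t)\|_{H^1}^2+\ep^{-4}TS(t)\le C_1+C(R)\,\ep,
\]
where $c_1>0$ and $C_1$ do not depend on $R$. Choose $R>C_0$ with $c_1R^2>C_1+1$, and then take $\ep$ small. The norm is continuous in $t$ and can never reach $R$. Therefore
\begin{equation}
\|\phi_\ep(t)\|_{H^1}\le C,\qquad \|\delta(t)\|\le C\ep^2,\qquad \|\partial_t\phi_\ep(t)\|_{L^2}\le C\label{bounds}
\end{equation}
for all $t\ge0$. The last bound follows from the second, because the time derivative of Eq.~(\ref{sc}) is $\int\eta\cdot\partial_t\phi_\ep=2iG\ep^{-2}\Tr(V_\eta[H,\delta])$.

By Eq.~(\ref{bounds}) and the Arzel\`a-Ascoli theorem, any sequence $\ep\to0$ has a subsequence with the following properties. The fields $\phi_\ep$ converge to a limit $\phi$ in $H^s$ for every $s<1$, locally uniformly in $t$. The functions $w_\ep$ converge weakly-$*$ to a limit $w$ in $L^\infty_tL^2_{x,p}$. The initial values $\phi_\ep(0)$ and $w_\ep(0)$ have weak limits $\phi^{\rm in}\in H^1$ and $w^{\rm in}\in L^2$. The field $\phi$ inherits the first and third bounds in Eq.~(\ref{bounds}). From here on $\Phi$, $U$, $N_1$ and $N_2$ refer to this limit field.

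\subsection{TDGL equation}

We identify the limit by testing Eq.~(\ref{vN}) with $B_\ep=e^{ik\cdot x}c_\ep(p)$, for fixed $k$. We require only that the $c_\ep$ have supports in a fixed ball and that $W[\Op B_\ep]$ converges in $L^2$ to some $B$. Put
\[
X_\ep=\ep^{-2}\,\Tr\big[\Op B_\ep\,(\varrho-n(h))\big].
\]
Since $[H,\varrho]=[H,\delta]$, Eqs.~(\ref{vN}) and (\ref{weyl}) give the exact identity
\begin{gather}
i\,\frac{dX_\ep}{dt}=\ep^{-3}\,\Tr\big(\Op[B_\ep,h]\,\delta\big)+I_\ep,\label{master}\\
I_\ep=\ep^{-2}\,\Tr\Big[\Big(\frac i2\Op\{\alpha_j,\partial_jB_\ep\}+[\Op B_\ep,V_{\phi_\ep}]\Big)\delta\Big].\nonumber
\end{gather}

The Wigner function of the last commutator converges to $f^2[B,\Phi]$ in $L^2$, locally uniformly in $t$. For a single Fourier mode $k'$ of $\phi_\ep$, this follows from the continuity of translations in $L^2$. Different modes give orthogonal contributions of norm at most $C|(\phi_\ep)_{k'}|$, so the modes with $|k'|>J$ contribute at most $C/J$ in total. It follows that $I_\ep$ is bounded and converges weakly in time to
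\begin{equation}
I=\ps{\big(\tfrac i2\{\alpha_j,\partial_jB\}+f^2[B,\Phi]\big)w}.\label{I}
\end{equation}
By Eq.~(\ref{symb}), $\ep X_\ep\to\ps{BN_1}$. If $\tr(B_\ep\Gamma_a)=0$ for all $a$ and $p$, then $N_1$ drops out exactly. In that case $X_\ep$ is bounded and
\begin{equation}
X_\ep\rightharpoonup X=\ps{B(N_2+w)},\qquad X_\ep(0)\to\ps{B(N_2(0)+w^{\rm in})}.\label{X}
\end{equation}

Every matrix splits as $A=A^\parallel+A^\perp$, where $A^\parallel$ commutes and $A^\perp$ anticommutes with $h(p)$. For example, $\Phi=\Phi^\perp$ and $\alpha_j^\perp=\alpha_j-p_jh/p^2$. We now make three choices of $B_\ep$.

\emph{First choice.} Take $B_\ep=B$ smooth, and multiply Eq.~(\ref{master}) by $\ep$. The limit is $i\partial_tN_1=[h,w]=2hw^\perp$, so
\begin{equation}
w^\perp=-\frac{iuf^2}{2p^2}\,h\,\partial_t\Phi .\label{wperp}
\end{equation}

\emph{Second choice.} Take $B_\ep=B=B^\parallel$ smooth and supported in $p\ne0$. The first term on the right of Eq.~(\ref{master}) vanishes, and Eq.~(\ref{X}) applies. Hence
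\begin{equation}
\partial_t(N_2+w)^\parallel+\Big(\tfrac12\{\alpha_j,\partial_jw\}+if^2[\Phi,w]\Big)^\parallel=0 .\label{par}
\end{equation}
Because $dX_\ep/dt$ is bounded, $X_\ep$ converges locally uniformly. Thus $w^\parallel$ takes the initial value $(w^{\rm in})^\parallel$.

In the second term of Eq.~(\ref{par}), $w^\parallel$ contributes $p^{-2}h\,p\cdot\nabla w^\parallel$. For $w^\perp$ we use Eq.~(\ref{wperp}) and the identities
\[
\{\alpha_j,h\Gamma_a\}=-2h\alpha_j^\perp\Gamma_a,\qquad [\Phi,h\,\partial_t\Phi]=-h\,\partial_t|\phi|^2 .
\]
Its contribution is $-(uh/2p^2)\,\partial_tU^\parallel$, where $U^\parallel=f^4|\phi|^2-if^2\alpha_j^\perp\partial_j\Phi$. Finally, $N_2^\parallel=(g'-u'h)U^\parallel$, and differentiating $n(E)=g(E^2)-Eu(E^2)$ gives
\begin{equation}
g'-u'h-\frac{uh}{2p^2}=\frac{n'(h)}{2h}.\label{nprime}
\end{equation}
Equation~(\ref{par}) therefore becomes
\begin{equation}
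\Big(\partial_t+\frac h{p^2}\,p\cdot\nabla\Big)w^\parallel=-\frac{n'(h)}{2h}\,\partial_tU^\parallel .\label{vlasov}
\end{equation}

Only two moments of this equation are needed. For a unit vector $v$, let $P_v=(1+\alpha\cdot v)/2$, and let $\langle\cdot\rangle$ be the average over $v$. At $p=Ev$, with $E$ of either sign, we have $hP_v=EP_v$. Moreover,
\begin{equation}
\int_p\tr A(p)=\frac1{2\pi^2}\Big\langle\int_{-\infty}^\infty dE\,E^2\,\tr[P_vA(Ev)]\Big\rangle .\label{polar}
\end{equation}
Define the positive constants
\begin{equation}
\kappa_l=\frac{N_c}{2\pi^2}\int_{-\infty}^\infty dE\,f(|E|)^l\,[-n'(E)],\qquad l=4,8,\label{kappa}
\end{equation}
and the functions $y(t,x,v)\in\mathbb R$ and $z_j(t,x,v)\in\mathbb R^4$ by
\begin{align}
\kappa_8\,y&=\frac{N_c}{4\pi^2}\int_{-\infty}^\infty dE\,Ef^4\,\tr[P_v\,w(t,x,Ev)],\nonumber\\
\kappa_4\,z_{ja}&=\frac{N_c}{4\pi^2}\int_{-\infty}^\infty dE\,Ef^2\,\tr[-iP_v\alpha_j^\perp\Gamma_a\,w(t,x,Ev)].\label{moments}
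\end{align}
They depend only on $w^\parallel$ and satisfy $v_jz_j=0$. By the Cauchy-Schwarz inequality they are bounded in $L^2(\mathbb T\times S^2)$. We have $\tr P_v=4$, $\tr(P_v\alpha_j^\perp\Gamma_a)=0$, and
\[
-\tr(P_v\,\alpha_i^\perp\Gamma_a\,\alpha_j^\perp\Gamma_b)=4(\delta_{ij}-v_iv_j)\delta_{ab}.
\]
With $\partial_j^\perp=\partial_j-v_j\,v\cdot\nabla$, Eq.~(\ref{vlasov}) then gives
\begin{equation}
(\partial_t+v\cdot\nabla)\,y=\partial_t|\phi|^2,\qquad
(\partial_t+v\cdot\nabla)\,z_j=\partial_t\partial_j^\perp\phi .\label{yz}
\end{equation}

\emph{Third choice.} It remains to find $\Tr(V_\eta\delta)$ to order $\ep^3$, although $\delta$ is known only to order $\ep^2$. We gain the extra order by writing $V_\eta$ as a commutator with $h$. Let $\eta$ be a single Fourier mode, and take
\begin{equation}
B_\ep=\frac{f_+f_-\,(\eta\cdot\Gamma)\,h}{2(p^2+\ep^2\Lambda^2)},\qquad
B=\frac{f^2\,(\eta\cdot\Gamma)\,h}{2p^2}.
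\end{equation}
The function $W[\Op B_\ep]$ is bounded by $C/|p|$, which is locally square integrable in three dimensions. It therefore converges to $B$ in $L^2$. Also $\tr(B_\ep\Gamma_a)=0$, so Eq.~(\ref{X}) applies. Since $[\Gamma_ah,h]=2p^2\Gamma_a$,
\begin{equation}
\big\|\Op[B_\ep,h]-V_\eta\big\|^2\le C\ep^3\sum_p\frac{\ep^4\Lambda^4}{(p^2+\ep^2\Lambda^2)^2}\le C\ep^3 .
\end{equation}
This estimate accounts for the quarks with momenta of order $M$. Together with $\|\delta\|\le C\ep^2$, it lets us replace $\Op[B_\ep,h]$ by $V_\eta$ in Eq.~(\ref{master}), with an error $O(\ep^{1/2})$. Equations~(\ref{sc}) and (\ref{GLweak}) now yield
\begin{equation}
i\,\frac{dX_\ep}{dt}=I_\ep-\int\eta\cdot\big(K_\ep\phi_\ep+r\phi_\ep+\lambda|\phi_\ep|^2\phi_\ep-\chi_0m\big)+O(\ep^{1/2}).\label{third}
\end{equation}
The right side is bounded, so $X_\ep$ again converges locally uniformly. The cubic term converges because $\phi_\ep\to\phi$ in $L^3$.

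We evaluate $X$ and $I$. Since $B=B^\perp$, only $N_2^\perp=-ig'f^2p^{-2}h\,p\cdot\nabla\Phi$ and $w^\perp$ enter $X$. The first gives an integrand that is odd in $p$. The second gives, by Eq.~(\ref{wperp}),
\begin{equation}
iX=Z_t\int\eta\cdot\partial_t\phi,\qquad
Z_t=2N_c\int_p\frac{f^4u}{p^2}>0 .\label{Zt}
\end{equation}
For $I$ we use
\[
\frac i2\{\alpha_j,\partial_jB\}+f^2[B,\Phi]
=-\frac h{2p^2}\big(2f^4\,\phi\cdot\eta-if^2\alpha_j^\perp\,\partial_j\eta\cdot\Gamma\big).
\]
By Eqs.~(\ref{polar}) and (\ref{moments}), $-I=\int\big(2\kappa_8\langle y\rangle\,\phi\cdot\eta+\kappa_4\langle z_j\rangle\cdot\partial_j\eta\big)$. The limit of Eq.~(\ref{third}) is thus the TDGL equation
\begin{equation}
\boxed{\,Z_t\partial_t^2\phi-Z_s\nabla^2\phi+r\phi+\lambda|\phi|^2\phi
+2\kappa_8\langle y\rangle\phi-\kappa_4\,\partial_j\langle z_j\rangle=\chi_0m\,}\label{TDGL}
\end{equation}
with $y$ and $z_j$ determined by Eq.~(\ref{yz}).

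The initial values of $y$ and $z_j$ are the moments (\ref{moments}) of $w^{\rm in}$. By Eqs.~(\ref{X}) and (\ref{Zt}), the other initial values are
\begin{equation}
\phi(0)=\phi^{\rm in},\qquad
Z_t\,\partial_t\phi_a(0)=iN_c\int_p\frac{f^2}{2p^2}\,\tr(\Gamma_ah\,w^{\rm in}).\label{data}
\end{equation}

\subsection{Uniqueness and convergence}

So far we have worked along a subsequence. To remove this restriction we show that the initial values determine the solution. Call a weak solution of Eqs.~(\ref{yz}) and (\ref{TDGL}) a \emph{finite-energy solution} if $v_jz_j=0$ and if $\|\phi\|_{H^1}$ and the $L^2$ norms of $\partial_t\phi$, $y$ and $z_j$ are bounded on bounded time intervals. The limit found above is such a solution. We work on a fixed interval $[0,t_1]$ and use the embeddings $H^1\subset L^6$, $H^{1/2}\subset L^3$ and $L^{3/2}\subset H^{-1/2}$.

Solving the equation for $y$ and integrating by parts in time gives $\langle y\rangle=\xi+\mathcal M|\phi|^2$. Here $\xi(t,x)=\langle y(0,x-vt,v)\rangle$, and
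\begin{equation}
(\mathcal MQ)_k(t)=Q_k(t)-j_0(|k|t)\,Q_k(0)+\int_0^tdt'\,|k|\,j_0'\big(|k|(t-t')\big)\,Q_k(t'),\label{memory}
\end{equation}
with $j_0(s)=\sin s/s$.

For $k\ne0$, the variable $k\cdot v$ is uniformly distributed on $[-|k|,|k|]$. Plancherel's theorem in $t$ then gives the velocity averaging estimate~\cite{GLPS}
\[
\int_{-\infty}^\infty dt\,|\xi_k(t)|^2\le\frac\pi{|k|}\,\langle|y_k(0)|^2\rangle .
\]
The mode $\xi_0$ is constant. Hence $\|\xi(t)\|_{H^{1/2}}$, and with it $\|\xi(t)\|_{L^3}$, is integrable on $[0,t_1]$.

Let $\Pi_J$ project onto $|k|\le J$, where $J\ge2$ in fixed units. On these modes the kernel in Eq.~(\ref{memory}) is at most $CJ/(1+J(t-t'))$. Therefore, for any $s$,
\begin{align}
\|\Pi_J\mathcal MQ(t)\|_{H^s}&\le C\ln J\,\sup_{t'\le t}\|Q(t')\|_{H^s},\label{low}\\
\|(1-\Pi_J)\mathcal MQ(t)\|_{L^2}&\le CJ^{-1/3}\sup_{t'\le t}\|Q(t')\|_{H^{1/2}}.\label{high}
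\end{align}
The second bound follows by applying the first to the shells $2^lJ<|k|\le2^{l+1}J$ and summing over $l\ge0$. We also note that a product of two $H^1$ functions lies in $H^{1/2}$, because it and its gradient lie in $L^{3/2}$.

Consider two finite-energy solutions with the same initial values, and mark the second with tildes. The difference $d=\phi-\tilde\phi$ obeys
\begin{gather*}
Z_t\partial_t^2d+Z_s(1-\nabla^2)d-\kappa_4\partial_j\langle z_j-\tilde z_j\rangle=-\mathcal N,\\
\mathcal N=(r-Z_s)d+\lambda(|\phi|^2\phi-|\tilde\phi|^2\tilde\phi)
+2\kappa_8\big[\xi d+(\mathcal M|\phi|^2)d+(\mathcal MQ)\tilde\phi\big],
\end{gather*}
where $Q=(\phi+\tilde\phi)\cdot d$. For each Fourier mode put
\[
\mathcal E_k=Z_t|\partial_td_k|^2+Z_s(1+k^2)|d_k|^2+\kappa_4\sum_j\langle|(z_j-\tilde z_j)_k|^2\rangle .
\]
By Eq.~(\ref{yz}) and $v_j(z_j-\tilde z_j)=0$, the terms with $\kappa_4$ cancel in the time derivative. This leaves $\partial_t\mathcal E_k=-2\,\mathrm{Re}(\partial_td_k^*\cdot\mathcal N_k)$, so $\mathcal E_k^{1/2}\le C\int_0^tdt'\,|\mathcal N_k|$. Minkowski's inequality then gives
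\begin{equation}
D(t)\equiv\sup_{t'\le t}\|d(t')\|_{H^{1/2}}
\le C\int_0^tdt'\,\|\mathcal N\|_{H^{-1/2}}\le C\int_0^tdt'\,\|\mathcal N\|_{L^{3/2}} .\label{D}
\end{equation}

We estimate $\mathcal N$ in $L^{3/2}$ by H\"older's inequality. The local terms are bounded by $CD$, and $\xi d$ by $C\|\xi\|_{L^3}D$. Since $\|Q\|_{L^2}\le CD$, Eq.~(\ref{low}) bounds the low modes of the memory terms by
\[
\|\Pi_J\mathcal M|\phi|^2\|_{L^3}\|d\|_{L^3}+\|\Pi_J\mathcal MQ\|_{L^2}\|\tilde\phi\|_{L^6}\le CD\ln J .
\]
The high modes contribute at most $CJ^{-1/3}$, by Eq.~(\ref{high}) and the $L^6$ bounds on $d$ and $\tilde\phi$. Hence
\[
\|\mathcal N\|_{L^{3/2}}\le C\big(\ln J+\|\xi\|_{L^3}\big)D+CJ^{-1/3}.
\]
Gronwall's inequality applied to Eq.~(\ref{D}) gives $D(t)\le CJ^{\,C_2t-1/3}$, with constants independent of $J$. Letting $J\to\infty$ shows that $d=0$ for $t\le1/(6C_2)$. The integral in Eq.~(\ref{D}) then starts at that time. The argument repeats with the same constants until $[0,t_1]$ is covered. Finally, Eq.~(\ref{yz}) gives $y=\tilde y$ and $z_j=\tilde z_j$.

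All convergent subsequences with the same initial limits therefore have the same limit. We have proved the following result.

\begin{theorem}\label{thm}
Let $T>0$ and $\mu$ satisfy Eq.~(\ref{stab}), which is always the case for sufficiently small $|\mu|$. Fix any $L>0$, $r$ and $m$, and let $G$ be given by Eq.~(\ref{scale}). Suppose that the initial states satisfy Eq.~(\ref{init}), and that $\phi_\ep(0)$ and $w_\ep(0)$ converge weakly. Then Eqs.~(\ref{yz}) and (\ref{TDGL}), with the initial values given by Eqs.~(\ref{moments}) and (\ref{data}), have exactly one finite-energy solution on $t\ge0$. The exact mean field satisfies
\[
\lim_{\ep\to0}\ \sup_{0\le t\le t_1}\|\phi_\ep(t)-\phi(t)\|_{H^s}=0
\qquad\text{for all }t_1<\infty\text{ and }s<1 .
\]
For the local equilibrium state with profile $\varphi$, the initial values are $\phi=\varphi$, $\partial_t\phi=0$, $y=0$ and $z_j=0$.
\end{theorem}

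\subsection{Comparison with earlier equations}

Since $\int dE\,[-n'(E)]=1$, Eq.~(\ref{kappa}) gives
\begin{equation}
\kappa_4,\ \kappa_8=\frac{N_c}{2\pi^2}\Big[1+O\big(e^{-(\Lambda_0-|\mu|)/T}\big)\Big].
\end{equation}
Apart from this cutoff correction, the strength of the memory terms is independent of $T$, $\mu$ and $G$. It does not become small as the transition is approached.

As $f$ tends to a step function, $2GZ_t$ tends to the coefficient of $\partial_t^2\sigma$ found in Ref.~\cite{Fu}, evaluated at $M=0$. That equation has no memory terms, and its force is given by the static gap equation. The difference appears already for a homogeneous quench. Starting from local equilibrium with constant $\varphi$, we have $y=|\phi|^2-|\varphi|^2$ and $z_j=0$, so
\begin{equation}
Z_t\partial_t^2\phi+(r-2\kappa_8|\varphi|^2)\phi+(\lambda+2\kappa_8)|\phi|^2\phi=\chi_0m .
\end{equation}
Take $m=0$, $r<0$ and a small seed $\varphi\ne0$. As $\varphi\to0$, the largest value reached by $|\phi|^2$ tends to $2|r|/(\lambda+2\kappa_8)$. The local equation predicts $2|r|/\lambda$. By Theorem~\ref{thm}, the local equation is therefore not the limit of the mean-field dynamics.

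The discrepancy is large. Equation~(\ref{nprime}) implies $\lambda+2\kappa_8=4N_c\int_pf^8u/p^2$. For $\mu=0$ and a steep cutoff with $e^{-\Lambda/T}\ll1$, this gives
\begin{equation}
\frac{2\kappa_8}\lambda\simeq\Big[\ln\frac{2e^{\gamma_E}\Lambda}{\pi T}-1\Big]^{-1},
\end{equation}
where $\gamma_E$ is Euler's constant. For the typical value $\Lambda/T_c\approx4$~\cite{BVW}, this ratio exceeds one.

As a check, we linearize around the broken state with $m=0$ and $|\bar\phi|^2=-r/\lambda$. The inverse retarded propagators are
\begin{align}
D_\pi&=-Z_t\omega^2+Z_sk^2+\kappa_4\big[\omega^2+(k^2-\omega^2)\ell\big],\nonumber\\
D_\sigma&=D_\pi+(2\lambda+4\kappa_8\ell)|\bar\phi|^2,\qquad
\ell=\Big\langle\frac\omega{\omega-k\cdot v+i0}\Big\rangle .
\end{align}
For $\kappa_4=\kappa_8=N_c/2\pi^2$ and $|\omega|<|k|$, we find
\[
\mathrm{Im}\,D_\sigma=-\frac{N_c}{4\pi}\,\frac\omega{|k|}\,\big(k^2-\omega^2+4|\bar\phi|^2\big).
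\]
This agrees with the low-energy limit of the known Landau cut, Eq.~(3.22) of Ref.~\cite{KK}, whose normalization is twice ours. The term $k^2-\omega^2$ comes from $z_j$, and the term $4|\bar\phi|^2$ comes from $y$. A spin-independent Boltzmann equation with a variable mass, as in Ref.~\cite{Hirvonen}, supplies only $y$. In the NJL model the kinetic terms also come from the quark loop, so the chirality-flipping variable $z_j$ is needed at the same order.

\section{Summary and Discussions}
\label{Sec4}

Near the second-order chiral transition, the mean-field dynamics of the NJL model converges to the nonlinear system (\ref{yz}), (\ref{TDGL}). Its coefficients are given by Eqs.~(\ref{scale}), (\ref{static}), (\ref{kappa}) and (\ref{Zt}). Slow variation of the condensate at later times was not assumed. It follows from conservation of the free energy.

For smooth solutions, multiplying Eq.~(\ref{TDGL}) by $\partial_t\phi$ shows that the kinetic and GL energy of the condensate, plus
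\[
\frac12\int\big\langle\kappa_8y^2+\kappa_4\,z_j\cdot z_j\big\rangle,
\]
is conserved. This last term vanishes in local equilibrium and measures the free energy transferred to the quarks. The part with $y$ is driven by $|\phi|^2$. Around the symmetric state it is therefore invisible in linear response.

The theorem concerns the mean-field model with a smooth cutoff, in a box containing an arbitrary fixed number of correlation lengths. It gives no rate of convergence. It does not include collisions or thermal noise, which enter at higher order in $1/N_c$ and are expected to control the asymptotic critical dynamics of QCD~\cite{RW}. The tricritical point and the critical end point require different scalings and are not treated here.

\end{document}
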